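\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\dd}{\mathrm{d}^\dagger}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Relative trace for compact obstacles]{The electromagnetic relative trace formula for arbitrary compact obstacles and its sharp range}
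\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Strohmaier and Waters proved a relative trace formula for Maxwell's equations with Lipschitz obstacles in $\R^3$ and holomorphic functions that vanish at zero. We prove the formula for arbitrary disjoint compact obstacles, for differential forms in any dimension $d\geq3$, and without holomorphy. The logarithm of the layer operator determinant is shown to be $O(|\lambda|^{(d-1)/2}e^{-2\delta\Im\lambda})$ at infinity in sectors, where $\delta$ is the separation of the obstacles. Both the rate and the power are optimal. For Lipschitz obstacles and forms of positive degree we determine exactly which powers $\lambda^s$ give a trace-class operator: those with $\Re s>-d/2$, where $\Re s>0$ was known. An example shows that the extension to negative order fails for general compact obstacles.
\end{abstract}

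\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A\subset\R^3$ be a compact set, regarded as a perfect conductor. A time-harmonic electromagnetic field satisfies
\[
 \curl E=\rmi\lambda H,\qquad \curl H=-\rmi\lambda E\qquad\text{in }\R^3\setminus A,
\]
and the tangential part of $E$ vanishes on $A$. This boundary condition makes sense for every compact set: one asks that $E$ lie in the domain of the closure $\curl_A$ of $\curl$ on $C_0^\infty(\R^3\setminus A)$. The corresponding spectral problem is that of $S_A=\curl_A^*\curl_A$.

We first describe our results for two disjoint conductors $K_1,K_2$. Consider
\begin{equation}\label{two}
 S_{K_1\cup K_2}^{s/2}-S_{K_1}^{s/2}-S_{K_2}^{s/2}+S_\emptyset^{s/2},
\end{equation}
where each power is zero on the kernel. For $s=1$, half the trace of \eqref{two} is the Casimir energy. Strohmaier and Waters \cite{SW} showed that \eqref{two} is trace-class if $\Re s>0$ and the $K_j$ bound Lipschitz domains with connected exterior. They expressed the trace by a determinant of boundary layer operators. We show that the same holds for all compact sets, including screens and fractals. In the Lipschitz setting we show that \eqref{two} is trace-class if and only if $\Re s>-\frac32$.

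Determinant formulae for Casimir energies come from physics, see for example \cite{EGJK,KK}. The relative trace formula was introduced by Hanisch, Strohmaier and Waters \cite{HSW} for the Dirichlet Laplacian and smooth obstacles. Hofmann and Strohmaier \cite{HS} recently treated Dirichlet, Neumann and transmission conditions on Lipschitz domains, again for powers with positive real part. For smooth Dirichlet obstacles at distance $\delta$, Fang and Strohmaier \cite{FS} proved that the logarithm of the determinant decays at every exponential rate below $2\delta$, and found its asymptotics in the strictly convex case. The rate obtained for Maxwell's equations in \cite{SW} is half of this.

\subsection{Statement of main results}
Throughout, $d\geq3$, $0\leq p\leq d-1$, $N\geq2$, and $K_1,\dots,K_N\subset\R^d$ are pairwise disjoint non-empty compact sets. We put
\[
 K=K_1\cup\dots\cup K_N,\qquad X=\R^d\setminus K,\qquad \delta=\min_{j\neq k}\dist(K_j,K_k).
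\]
We write $\der$ for the exterior derivative and $\dd$ for its formal adjoint. Maxwell theory is the case $d=3$, $p=1$.

Let $W$ be the space of $p$-forms $u\in L^2(\R^d)$ with $\der u\in L^2(\R^d)$. For a compact set $A$ let $V_A$ be the closure of $C_0^\infty(\R^d\setminus A)$ in $W$. Let $\cJ_A$ be the space of \emph{currents on $A$}, that is, of elements of the antidual $W^*$ supported in $A$. Then $\cJ_K=\bigoplus_j\cJ_{K_j}$. For $\Im\lambda>0$ put $G_\lambda=(\dd\der-\lambda^2)^{-1}:W^*\to W$ and define the \emph{layer operator}
\[
 \cL_\lambda:\cJ_K\to\cJ_K^*,\qquad \langle\cL_\lambda a,b\rangle=\langle G_\lambda a,b\rangle .
\]
Its block diagonal part is denoted by $\cL_{D,\lambda}$. We use the sectors $\mathfrak D_\beta=\{\beta<\arg\lambda<\pi-\beta\}$, $0<\beta<\frac\pi2$.

\begin{theorem}\label{thmXi}
For $\Im\lambda>0$ the operators $\cL_\lambda$ and $\cL_{D,\lambda}$ are invertible and $\cL_{D,\lambda}^{-1}\cL_\lambda-1$ is trace-class. There is a holomorphic branch $\Xi(\lambda)=\log\det(\cL_{D,\lambda}^{-1}\cL_\lambda)$ such that $\Xi(\rmi\kappa)\leq0$ for $\kappa>0$ and
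\begin{equation}\label{Xibound}
 |\Xi(\lambda)|\leq C_\beta(1+|\lambda|)^{\frac{d-1}2}e^{-2\delta\Im\lambda},\qquad\lambda\in\mathfrak D_\beta .
\end{equation}
If two of the obstacles contain the two flat ends of a right circular cylinder of height $\delta$, then $-\Xi(\rmi\kappa)\geq c\,\kappa^{\frac{d-1}2}e^{-2\delta\kappa}$ for $\kappa\geq1$, with $c>0$. In all cases the limit $\xi=-\frac1\pi\lim_{y\downarrow0}\Im\Xi(\cdot+\rmi y)$ exists in $\mathcal D'(0,\infty)$.
\end{theorem}

Let $\der_A$ be the operator that equals $\der$ on $V_A\subset L^2(\R^d\setminus A)$ and zero on $L^2(A)$. The Maxwell operator is the self-adjoint operator
\[
 \M_A=\begin{pmatrix}0&\der_A^*\\ \der_A&0\end{pmatrix}\qquad\text{on}\qquad\cH=L^2(\R^d,\Lambda^p)\oplus L^2(\R^d,\Lambda^{p+1}).
\]
For a bounded Borel function $h$ on $\R$ we set
\[
 D[h]=h(\M_K)-\sum_{j=1}^Nh(\M_{K_j})+(N-1)h(\M_\emptyset)=:\sum_A\fn_A\,h(\M_A).
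\]
The diagonal blocks of this operator are the electric part $D^E[h]$ and the magnetic part $D^H[h]$. If $h$ is even, the other two blocks vanish. Functions $g$ on $(0,\infty)$ are always extended to even functions with $g(0)=0$.

Fix an even $\chi\in C_0^\infty(\R)$ with $0\leq\chi\leq1$, equal to one on $[-1,1]$ and supported in $[-2,2]$. Put $\chi_n(\lambda)=\chi(2^{-n}\lambda)-\chi(2^n\lambda)$ for $n\geq1$. We say that \emph{$D_g$ exists} if $D[g\chi_n]$ converges in trace norm, and then $D_g$ denotes the limit. By the spectral theorem, $D_g$ is then a trace-class extension of the operator $\sum_A\fn_Ag(\M_A)$ on its natural domain. For the functions in Theorems \ref{thmTrace}--\ref{thmLip} below this domain contains $C_0^\infty(X)$.

\begin{definition}
For $\alpha\in\R$ let $\cF_\alpha$ be the space of $g\in C^\infty(0,\infty)$ such that
\begin{enumerate}
\item $|g^{(k)}(\lambda)|\leq C_k\lambda^{\alpha-k}$ for $0<\lambda\leq1$ and all $k\geq0$;
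\item $(1-\chi)g$ is polynomially bounded, and its Fourier transform agrees with a Schwartz function outside a compact subset of $(-\delta,\delta)$.
\end{enumerate}
\end{definition}

Condition (2) holds for every symbol, that is, whenever $g^{(k)}(\lambda)=O(\lambda^{m-k})$ at infinity for some $m$ and all $k$.

\begin{theorem}\label{thmTrace}
Let $\alpha>0$. For every $g\in\cF_\alpha$ the operator $D_g$ exists, and
\begin{equation}\label{realtrace}
 \tr D^E_g=\tr D^H_g=-\lim_{n\to\infty}\int_0^\infty\xi(\lambda)\,(g\chi_n)'(\lambda)\,\der\lambda ,
\end{equation}
where the integral is the distributional pairing.

Suppose that $g$ is holomorphic in a sector $|\arg\lambda|<\epsilon$, is $O(|\lambda|^\alpha e^{\eta|\lambda|})$ there for every $\eta>0$, and is polynomially bounded on $(0,\infty)$. Then $g\in\cF_\alpha$ and
\begin{equation}\label{contourtrace}
 \tr D^E_g=\tr D^H_g=\frac{\rmi}{2\pi}\int_{\Gamma_\beta}\Xi(\lambda)g'(\lambda)\,\der\lambda ,
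\end{equation}
where $\beta<\epsilon$ and $\Gamma_\beta$ is the clockwise boundary of $\mathfrak D_\beta$.

Finally, $D[1_{\R\setminus\{0\}}]$ is trace-class and both of its blocks have trace zero.
\end{theorem}

The last operator is the relative combination of the Helmholtz projections. Letting $\beta\uparrow\frac\pi2$ in \eqref{contourtrace} gives
\begin{equation}\label{powers}
 \tr D^E_{\lambda^s}=\frac s\pi\sin\Big(\frac{\pi s}2\Big)\int_0^\infty\kappa^{s-1}\,\Xi(\rmi\kappa)\,\der\kappa,\qquad\Re s>0 .
\end{equation}
In particular, the Casimir energy of any finite family of disjoint compact conductors is finite, non-positive, and equal to $\frac1{2\pi}\int_0^\infty\Xi(\rmi\kappa)\,\der\kappa$.

We turn to functions that do not vanish at zero. For $\sigma>0$ call a compact set $A$ \emph{$\sigma$-regular} if $C_0^\infty(\R^d)\subset\dom|\M_A|^{-\sigma}$, the power being zero on the kernel. The next theorem says that a negative power gives a trace-class operator as soon as each of its terms is defined on $C_0^\infty(\R^d)$.

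\begin{theorem}\label{thmSing}
Let $p\geq1$ and suppose that $\emptyset,K_1,\dots,K_N$ and $K$ are $\sigma$-regular. Then $D_g$ exists and \eqref{realtrace} holds for all $g\in\cF_{-\sigma}$.
\end{theorem}

\begin{theorem}\label{thmLip}
Let $p\geq1$ and $K_j=\partial\Omega_j$, where the $\Omega_j$ are bounded connected Lipschitz domains with disjoint closures.
\begin{enumerate}
\item If $\alpha>-\frac d2$, then $D_g$ exists and \eqref{realtrace} holds for all $g\in\cF_\alpha$.
\item If $\R^d\setminus\bigcup_j\overline{\Omega}_j$ is connected, there is a $p$-form $u\in C_0^\infty(X)$ such that $\|D^E[|\lambda|^s\chi_n]u\|\to\infty$ whenever $\Re s\leq-\frac d2$.
\end{enumerate}
\end{theorem}

Thus the threshold $-\frac d2$ is exact for every such configuration. Without any regularity, no negative order is allowed.

\begin{theorem}\label{thmEx}
Let $d=3$, $p=1$ and $N=2$. There are a compact set $K_1$ and a closed ball $K_2$ such that, for every $\alpha<0$, some $g\in\cF_\alpha$ satisfies $\sup_n\|D^E[g\chi_n]\|=\infty$.
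\end{theorem}

\subsection{Discussion}
Let $d=3$, $p=1$ and $K=\partial\Omega$ with $\Omega$ Lipschitz. The tangential trace maps $W$ onto $H^{-1/2}(\mathrm{Curl},\partial\Omega)$ with kernel $V_K$, see \cite{BCS}. Hence $\cJ_K=H^{-1/2}(\mathrm{Div},\partial\Omega)$, and the electric field operator of \cite{SW} is $\lambda^2\,\nu\times\cL_\lambda$, with $\nu$ the unit normal. The factor $\lambda^2\nu\times$ cancels in the determinant, so our $\Xi$ is theirs. With $g(\lambda)=\lambda^2f(\lambda)$, their operators $D_{\mathrm{rel},f}$ and $D_{\mathrm{abs},f}$ are $D_g^E$ and $D_g^H$. Therefore \eqref{contourtrace} contains their main result \cite[Theorem 1.3]{SW}. Here we read their subexponential growth condition in the variable $\lambda$, as the convergence of the contour integral requires. The electric part for $p=0$ and the magnetic part for $p=d-1$ are the Dirichlet and Neumann cases.

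In the setting of \cite{SW}, Theorem \ref{thmLip} shows that the relative zeta function $\tr D^E_{\lambda^{-2s}}$ is an actual trace precisely for $\Re s<\frac34$. It is holomorphic there, because our bounds are locally uniform in $s$. Since $\Xi$ is continuous at zero in that setting, differentiating \eqref{powers} at $s=0$ gives $\tr D^E_{\log\lambda^2}=\Xi(0)$.

The proofs rest on three points.
\begin{itemize}
\item In the frequency-dependent energy norm the layer operator is coercive, uniformly down to $\lambda=0$ in sectors. This replaces the analysis of Laurent coefficients in \cite{SW}. Coercivity at complex frequency goes back to Bamberger and Ha Duong \cite{BH}. Posing integral equations on distributions supported in an arbitrary compact set is known in sound-soft acoustics \cite{Cae,CS}.
\item The function $\Xi$ is quadratic in the off-diagonal part of $\cL_\lambda$. We factor this part through a thin shell between the obstacles and use an energy decay argument in the style of Toupin \cite{Tou}.
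\item For singular $g$ we compare two Maxwell operators by a cut-off that commutes with $\der$. It is built from a regularised Poincar\'e operator of the kind studied in \cite{CM}, and the comparison is a double operator integral \cite{BS}.
\end{itemize}
The computation of the trace of the relative resolvent follows \cite{HSW,SW}. Condition (2) in the definition of $\cF_\alpha$ reflects finite propagation speed, as in \cite{FS}.

We do not treat $d=2$, transmission conditions, or singular functions for $p=0$. For general compact sets we also leave open the borderline order $\alpha=0$, for instance $g=\lambda^{\rmi\tau}$ with real $\tau\neq0$.

\subsection{Relation to the Birman--Krein formula}
In the setting of \cite{SW} the function $\Xi$ continues across the real axis, and $\xi$ is the relative scattering phase of the Birman--Krein formula \cite{SWB}. We make no claim of continuation for general compact sets. Formula \eqref{realtrace} shows that the distribution $\xi$ still acts as a relative spectral shift function.

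\subsection{Organisation of the paper}
Section \ref{secSpaces} sets up the layer operators and Section \ref{secEst} estimates their off-diagonal part. Section \ref{secXi} constructs $\Xi$, and Section \ref{secRes} treats the relative resolvent and its trace. Sections \ref{secLow} and \ref{secLip} contain the low energy analysis. The main theorems are proved in Section \ref{secProofs}.

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. Inner products are linear in the first argument.

\section{Function spaces and Maxwell layer operators}\label{secSpaces}

For $\Im\lambda>0$ put $c_\lambda=|\lambda|/\Im\lambda$ and
\[
 \|u\|_\lambda^2=\|\der u\|^2+|\lambda|^2\|u\|^2,\qquad q_\lambda(u,v)=\langle\der u,\der v\rangle-\lambda^2\langle u,v\rangle .
\]
We give $W^*$, $\cJ_K$ and $\cJ_K^*$ the induced norms, also written $\|\cdot\|_\lambda$. Norms of operators at frequency $\lambda$ refer to these. The map $J_\lambda u=(\lambda u,\der u)$ is an isometry from $W$ into $\cH$. We have
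\begin{equation}\label{coer}
 |q_\lambda(u,v)|\leq\|u\|_\lambda\|v\|_\lambda,\qquad\Re\Big(\frac{\rmi\bar\lambda}{|\lambda|}\,q_\lambda(u,u)\Big)=c_\lambda^{-1}\|u\|_\lambda^2 .
\end{equation}
The form $u=G_\lambda a$ is the solution of $q_\lambda(u,\cdot)=\langle a,\cdot\rangle$, so $\|a\|_\lambda\leq\|G_\lambda a\|_\lambda\leq c_\lambda\|a\|_\lambda$.

Let $k_\lambda$ denote both $(-\Delta-\lambda^2)^{-1}$ and its convolution kernel. Then $G_\lambda=(1-\lambda^{-2}\der\dd)k_\lambda$, that is,
\begin{equation}\label{split}
 \langle G_\lambda a,b\rangle=\langle k_\lambda a,b\rangle-\lambda^{-2}\langle k_\lambda\dd a,\dd b\rangle .
\end{equation}
With $|b|_\kappa^2=\langle(-\Delta+\kappa^2)^{-1}b,b\rangle$ it follows that
\begin{equation}\label{dualnorm}
 \|a\|_\lambda^2=|a|_\kappa^2+\kappa^{-2}|\dd a|_\kappa^2,\qquad\kappa=|\lambda| .
\end{equation}
The space $\cJ_A$ is the annihilator of $V_A$. We write $\gamma^*:\cJ_A\to W^*$ for the inclusion and $\gamma:W\to\cJ_A^*$ for its adjoint, whose kernel is $V_A$. Thus $\cL_\lambda=\gamma G_\lambda\gamma^*$ with $A=K$. Put
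\[
 \cT_\lambda=\cL_\lambda-\cL_{D,\lambda},\qquad\cL_{t,\lambda}=\cL_{D,\lambda}+t\cT_\lambda,\qquad0\leq t\leq1 .
\]

\begin{lemma}\label{lemCoer}
There is a constant $C$, independent of $\lambda$ and $t$, with the following properties.
\begin{enumerate}
\item If $a=\sum_ja_j$ with $a_j\in\cJ_{K_j}$, then $C^{-1}\|a\|_\lambda^2\leq\sum_j\|a_j\|_\lambda^2\leq C\|a\|_\lambda^2$.
\item The operator $\cL_{t,\lambda}$ is invertible and $\|\cL_{t,\lambda}^{-1}\|\leq Cc_\lambda$.
\item If $\lambda=\rmi\kappa$, then $C^{-1}\|a\|_\lambda^2\leq\langle\cL_{t,\lambda}a,a\rangle\leq C\|a\|_\lambda^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta_j\in C_0^\infty(\R^d)$ be one near $K_j$ and zero near the other obstacles. By Hardy's inequality, multiplication by $\theta_j$ is bounded for the norm $(\|\nabla u\|^2+\kappa^2\|u\|^2)^{1/2}$, uniformly in $\kappa\geq0$. The same then holds for the dual norm $|\cdot|_\kappa$. Since $a_j=\theta_ja$ and $\dd a_j=\theta_j\dd a$, statement (1) follows from \eqref{dualnorm}.

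With $u=G_\lambda a$ we have $\langle\cL_\lambda a,a\rangle=\overline{q_\lambda(u,u)}$. By \eqref{coer},
\[
 \Re\Big(-\frac{\rmi\lambda}{|\lambda|}\langle\cL_\lambda a,a\rangle\Big)\geq c_\lambda^{-1}\|a\|_\lambda^2 .
\]
Applying this to each $a_j$ and using (1) gives the same inequality, up to a constant, for $\cL_{D,\lambda}$. It therefore holds for the convex combination $\cL_{t,\lambda}$, and the Lax--Milgram lemma gives (2). For (3) use (1) and $\langle\cL_{\rmi\kappa}a,a\rangle=\|a\|_{\rmi\kappa}^2$.
\end{proof}

\section{Estimates for the layer operators}\label{secEst}

The expression of $k_\lambda$ by Hankel functions gives, for $\Im\lambda>0$ and $|z|$ bounded away from zero,
\begin{equation}\label{kernel}
 |\nabla^lk_\lambda(z)|\leq C_l(1+|\lambda|)^{\frac{d-3}2+l}e^{-|z|\Im\lambda}.
\end{equation}

\begin{proposition}\label{propT1}
The family $\cT_\lambda$ is holomorphic with values in the trace-class operators. There is $m$ such that for every $\delta'<\delta$,
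\[
 \|\cT_\lambda\|_1\leq C_{\delta'}(1+|\lambda|)^me^{-\delta'\Im\lambda},\qquad\Im\lambda>0 .
\]
\end{proposition}

\begin{proof}
Choose the cut-offs $\theta_j$ with supports at mutual distance greater than $\delta'$. Let $a\in\cJ_{K_k}$ and $b\in\cJ_{K_j}$ with $j\neq k$. In \eqref{split} we may replace $k_\lambda$ by $\theta_jk_\lambda\theta_k$. This operator has a smooth compactly supported kernel. It is therefore trace-class from $H^{-1}$ to $H^1$ and holomorphic in $\lambda$, and its trace norm is bounded by finitely many derivatives of the kernel. By \eqref{dualnorm}, the map $a\mapsto(a,\lambda^{-1}\dd a)$ from $W^*$ to $H^{-1}\oplus H^{-1}$ has norm at most $1+|\lambda|$. Now use \eqref{kernel} and Lemma \ref{lemCoer}(1).
\end{proof}

\begin{proposition}\label{propT2}
For $\lambda\in\mathfrak D_\beta$ we have $\|\cT_\lambda\|_2^2\leq C_\beta(1+|\lambda|)^{\frac{d-1}2}e^{-2\delta\Im\lambda}$.
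\end{proposition}

\begin{proof}
By Proposition \ref{propT1} we may assume that $\ell=|\lambda|^{-1}<\delta/100$. Fix $j\neq k$ and let $r(x)=\dist(x,K_j)$. By the pigeonhole principle there is $r_0\in[\frac\delta4,\frac\delta2]$ such that the shell $\Sigma=\{r_0<r<r_0+\ell\}$ has volume at most $C\ell$. Let $\eta$ be the function of $r$ that is one for $r\leq r_0$, zero for $r\geq r_0+\ell$, and linear in between.

For $a\in\cJ_{K_k}$ and $b\in\cJ_{K_j}$ put $u=G_\lambda a$ and $v=G_{-\bar\lambda}b$. Then $q_\lambda(\eta u,v)=\langle\eta u,b\rangle=\langle u,b\rangle$ and $q_\lambda(u,\eta v)=\langle a,\eta v\rangle=0$. Subtracting gives
\[
 \langle\cT_\lambda a,b\rangle=\langle\der\eta\wedge u,\der v\rangle-\langle\der u,\der\eta\wedge v\rangle .
\]
Since $|\der\eta|\leq|\lambda|1_\Sigma$, the Hilbert--Schmidt norm of this block of $\cT_\lambda$ is at most
\begin{equation}\label{factor}
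 C\,\big\|1_\Sigma J_\lambda G_\lambda|_{\cJ_{K_k}}\big\|_2\;\big\|1_\Sigma J_\lambda G_{-\bar\lambda}|_{\cJ_{K_j}}\big\| .
\end{equation}

\emph{The second factor.} Let $e=|\der v|^2+|\lambda|^2|v|^2$. If $\phi\geq0$ is a bounded Lipschitz function that vanishes near $K_j$, then $q_{-\bar\lambda}(v,\phi v)=0$. Taking a real part as in \eqref{coer}, and using $2|\lambda||v||\der v|\leq e$, we get
\[
 2\Im\lambda\int\phi\,e\leq\int|\der\phi|\,e .
\]
Let $\phi$ be the continuous function of $r$ that is zero on $[0,\ell]$, linear on $[\ell,2\ell]$, equal to $e^{2(r-2\ell)\Im\lambda}$ on $[2\ell,r_0]$, and constant beyond $r_0$. The contributions of $\{2\ell<r<r_0\}$ cancel, and we obtain
\[
 2\Im\lambda\;e^{2(r_0-2\ell)\Im\lambda}\int_{r>r_0}e\leq\ell^{-1}\|v\|_\lambda^2 .
\]
So the second factor in \eqref{factor} is at most $C_\beta e^{-r_0\Im\lambda}$.

\emph{The first factor.} Let $x\in\Sigma$ and let $y\in K_j$ be a nearest point. The open ball $B(y,\delta)$ does not meet $K_k$. In this ball $\dd\der u=\lambda^2u$, hence $\dd u=0$, and every component of $w=J_\lambda u$ solves $(\Delta+\lambda^2)w=0$. Take a cut-off $\psi$ with $|\nabla^l\psi|\leq C|\lambda|^l$ that passes from one to zero in the layer $\Sigma'=\{\delta-2\ell\leq|z-y|\leq\delta-\ell\}$. Write $\psi w=-k_\lambda[\Delta,\psi]w$, integrate by parts once, and use \eqref{kernel}. This gives
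\[
 |w(x)|^2\leq C|\lambda|^{d+1}\|w\|^2\int_{\Sigma'}e^{-2|x-z|\Im\lambda}\,\der z .
\]
Let $\vartheta$ be the angle between $x-y$ and $z-y$. Since $\frac\delta4\leq|x-y|\leq\frac{3\delta}4$, the law of cosines gives $|x-z|\geq|z-y|-|x-y|+c\vartheta^2$ on $\Sigma'$, with $c>0$ depending only on $\delta$. The integral is therefore at most $C\ell\,(\Im\lambda)^{-\frac{d-1}2}e^{-2(\delta-r_0)\Im\lambda}$. Hence
\[
 |w(x)|^2\leq C_\beta|\lambda|^{\frac{d+1}2}e^{-2(\delta-r_0)\Im\lambda}\|a\|_\lambda^2 .
\]
Evaluation at $x$ has bounded rank, so the same bound holds for the square of its Hilbert--Schmidt norm. Integrating over $\Sigma$ bounds the square of the first factor by $C_\beta|\lambda|^{\frac{d-1}2}e^{-2(\delta-r_0)\Im\lambda}$. Insert both bounds in \eqref{factor}.
\end{proof}

\begin{proposition}\label{propT3}
Suppose that $K_1\supset U\times\{0\}$ and $K_2\supset U\times\{\delta\}$ for a ball $U\subset\R^{d-1}$. Then $\|\cT_{\rmi\kappa}\|_2^2\geq c\,\kappa^{\frac{d-1}2}e^{-2\delta\kappa}$ for $\kappa\geq1$.
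\end{proposition}

\begin{proof}
For $f\in C_0^\infty(U)$ let $a_f^z$ be the current on the hyperplane $x_d=z$ with surface density $f\,\der x_1\wedge\dots\wedge\der x_p$. Both $a_f^z$ and $\dd a_f^z$ have smooth surface densities, so $a_f^z\in W^*$. By \eqref{split}, for $z\geq0$,
\[
 \langle G_{\rmi\kappa}a_f^0,a_f^z\rangle=\int_{\R^{d-1}}\frac{1+\kappa^{-2}(\zeta_1^2+\dots+\zeta_p^2)}{2\sqrt{\kappa^2+|\zeta|^2}}\,e^{-z\sqrt{\kappa^2+|\zeta|^2}}\,|\hat f(\zeta)|^2\,\der\zeta .
\]
Fix a bump function $f_0$ with small support. Let $f$ range over the span of at least $c\kappa^{(d-1)/2}$ disjointly supported translates of $f_0(\sqrt\kappa\,\cdot)$ in $U$. Then $\|\nabla f\|^2\leq C\kappa\|f\|^2$, so $\|a_f^z\|^2_{\rmi\kappa}\leq C'\kappa^{-1}\|f\|^2$. Moreover, half of the mass of $|\hat f|^2$ lies in $|\zeta|^2\leq2C\kappa$, where $\sqrt{\kappa^2+|\zeta|^2}\leq\kappa+C$. Hence $\langle\cT_{\rmi\kappa}a_f^0,a_f^\delta\rangle\geq c\kappa^{-1}e^{-\delta\kappa}\|f\|^2$. So $\cT_{\rmi\kappa}$ is bounded below by $ce^{-\delta\kappa}$ on a subspace of dimension at least $c\kappa^{(d-1)/2}$.
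\end{proof}

\section{The function $\Xi$}\label{secXi}

We omit the subscript $\lambda$ and write a prime for the derivative in $\lambda$. The operators $\cL_D^{-1}\cT$ and $\cL_D^{-1}\cT'$ are trace-class with zero diagonal blocks, so
\begin{equation}\label{offdiag}
 \tr(\cL_D^{-1}\cT)=\tr(\cL_D^{-1}\cT')=0 .
\end{equation}
By Lemma \ref{lemCoer}, $\det(1+t\cL_D^{-1}\cT)$ does not vanish for $t\in[0,1]$. Its continuous logarithm, normalised to vanish at $t=0$, has $t$-derivative $\tr(\cL_t^{-1}\cT)$. This derivative vanishes at $t=0$ as well. We define $\Xi$ as the value of the logarithm at $t=1$. Taylor's formula gives
\begin{equation}\label{Xidef}
 \Xi(\lambda)=-\int_0^1(1-t)\,\tr\big((\cL_{t,\lambda}^{-1}\cT_\lambda)^2\big)\,\der t .
\end{equation}

\begin{proposition}\label{propXi}
The function $\Xi$ is holomorphic in the upper half-plane, and
\[
 |\Xi(\lambda)|\leq Cc_\lambda^2\|\cT_\lambda\|_2^2,\qquad-\Xi(\rmi\kappa)\geq C^{-1}\|\cT_{\rmi\kappa}\|_2^2,\qquad\Xi'=\tr\big((\cL^{-1}-\cL_D^{-1})\cL'\big).
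\]
\end{proposition}

\begin{proof}
Holomorphy and the first bound follow from \eqref{Xidef} and Lemma \ref{lemCoer}(2). On the imaginary axis $\cT$ is self-adjoint and $\cL_t$ is positive. Identifying $\cJ_K^*$ with $\cJ_K$, the trace in \eqref{Xidef} equals $\|\cL_t^{-1/2}\cT\cL_t^{-1/2}\|_2^2$. Lemma \ref{lemCoer}(3) then gives the second bound. Finally, the formula for the derivative of a Fredholm determinant gives
\[
 \Xi'=\tr(\cL'\cL^{-1}-\cL_D'\cL_D^{-1})=\tr\big(\cL'(\cL^{-1}-\cL_D^{-1})\big)+\tr(\cT'\cL_D^{-1}),
\]
and the last term vanishes by \eqref{offdiag}.
\end{proof}

\section{Resolvent formulae and the relative trace}\label{secRes}

Let $A$ be compact and $\Im\lambda>0$. The operator $\gamma G_\lambda\gamma^*$ on $\cJ_A$ is invertible, as in Lemma \ref{lemCoer}. Put
\[
 G_{A,\lambda}=G_\lambda-G_\lambda\gamma^*(\gamma G_\lambda\gamma^*)^{-1}\gamma G_\lambda .
\]
Then $u=G_{A,\lambda}a$ lies in $V_A$ and satisfies $q_\lambda(u,\phi)=\langle a,\phi\rangle$ for all $\phi\in V_A$. Given $(f_1,f_2)\in\cH$, take $a=J_{\bar\lambda}^*(f_1,f_2)=\lambda f_1+\dd f_2$ and $v=\lambda^{-1}(\der u-f_2)$. Then $\der_A^*v=\lambda u+f_1$ on $\R^d\setminus A$. Since $\M_A$ vanishes on $L^2(A)$, this shows that
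\begin{equation}\label{resolvent}
 (\M_A-\lambda)^{-1}=\lambda^{-1}J_\lambda G_{A,\lambda}J_{\bar\lambda}^*-\lambda^{-1}\begin{pmatrix}1_A&0\\0&1\end{pmatrix}.
\end{equation}
Define the relative resolvent $R_D(\lambda)=\sum_A\fn_A(\M_A-\lambda)^{-1}$ for $\lambda\notin\R$.

\begin{proposition}\label{propRD}
For every $\delta'<\delta$ and $\lambda\notin\R$,
\begin{equation}\label{RDbound}
 \|R_D(\lambda)\|_1\leq C_{\delta'}\frac{|\lambda|^3}{|\Im\lambda|^4}(1+|\lambda|)^me^{-\delta'|\Im\lambda|}.
\end{equation}
For $\Im\lambda>0$, each diagonal block of $R_D(\lambda)$ has trace $-\frac12\Xi'(\lambda)$.
\end{proposition}

\begin{proof}
As $R_D(\bar\lambda)=R_D(\lambda)^*$, we may assume $\Im\lambda>0$. The last term of \eqref{resolvent} cancels in $R_D$, and
\[
 R_D(\lambda)=-\lambda^{-1}J_\lambda G_\lambda\gamma^*(\cL^{-1}-\cL_D^{-1})\gamma G_\lambda J_{\bar\lambda}^*,\qquad\cL^{-1}-\cL_D^{-1}=-\cL^{-1}\cT\cL_D^{-1}.
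\]
Lemma \ref{lemCoer} and Proposition \ref{propT1} give \eqref{RDbound}.

By cyclicity, the electric block has trace $-\lambda\tr((\cL^{-1}-\cL_D^{-1})\gamma G_\lambda^2\gamma^*)$. Since $G_\lambda'=2\lambda G_\lambda^2$, this equals $-\frac12\Xi'$ by Proposition \ref{propXi}. In the magnetic block $\lambda^2G_\lambda^2$ is replaced by $G_\lambda\dd\der G_\lambda=\lambda^2G_\lambda^2+G_\lambda$. The additional term is a multiple of $\tr((\cL^{-1}-\cL_D^{-1})\cL)=-\tr(\cL_D^{-1}\cT)=0$.
\end{proof}

We shall use the Helffer--Sj\"ostrand formula \cite[Section 2.2]{Dav},
\begin{equation}\label{HSj}
 h(\M)=\frac1\pi\int_{\mathbb C}\bar\partial\tilde h(\lambda)\,(\M-\lambda)^{-1}\,\der x\,\der y,\qquad\tilde h(x+\rmi y)=\chi\Big(\frac{8y}t\Big)\sum_{k\leq5}h^{(k)}(x)\frac{(\rmi y)^k}{k!},
\end{equation}
where $\lambda=x+\rmi y$ and $t>0$. A smooth function $h$ is called \emph{dyadic at scale $t$} if it is supported in $\frac t2\leq|x|\leq2t$. We then put $\|h\|_{(t)}=\max_{k\leq6}t^k\|h^{(k)}\|_\infty$. In this case
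\begin{equation}\label{dbar}
 |\bar\partial\tilde h|\leq C\|h\|_{(t)}\,t^{-6}|y|^5,\qquad\operatorname{supp}\tilde h\subset\{\tfrac t2\leq|x|\leq2t,\ |y|\leq\tfrac t4\}.
\end{equation}
The function $\varphi=\chi-\chi(2\,\cdot)$ is dyadic at scale one, and
\begin{equation}\label{dyadic}
 \chi\chi_n=\sum_{-n<k\leq1}\chi\,\varphi(2^{-k}\cdot).
\end{equation}

\begin{lemma}\label{lemFC}
\begin{enumerate}
\item The map $h\mapsto D[h]$ is continuous from $\mathcal S(\R)$ to the trace class.
\item If $h$ is dyadic at scale $t\leq2$, then $\|D[h]\|_1\leq C\|h\|_{(t)}$.
\item If $\hat h$ is a distribution with compact support in $(-\delta,\delta)$ and $\psi\in\mathcal S(\R)$, then $\|D[h\,\psi(\varepsilon\,\cdot)]\|_1\to0$ as $\varepsilon\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (1) and (2) follow by inserting \eqref{RDbound} in \eqref{HSj}, with $t=1$ in the first case and with \eqref{dbar} in the second.

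For (3), first let $h$ be a Schwartz function with $\hat h$ supported in $[-\delta'',\delta'']$, where $\delta''<\delta$. Then $h$ is entire and $|h(\lambda)|\leq C_k(1+|\lambda|)^{-k}e^{\delta''|\Im\lambda|}$ for all $k$. Write $D[h]$ as a Cauchy integral over the lines $\Im\lambda=\pm y$ and let $y\to\infty$. By \eqref{RDbound} with $\delta'>\delta''$ we get $D[h]=0$.

In general, choose $\phi\in C_0^\infty(-\delta,\delta)$ equal to one near the support of $\hat h$. The Fourier transform $F_\varepsilon$ of $h\,\psi(\varepsilon\,\cdot)$ is a constant multiple of $\hat h*\varepsilon^{-1}\hat\psi(\cdot/\varepsilon)$. The part $\phi F_\varepsilon$ contributes zero to $D$, and $(1-\phi)F_\varepsilon\to0$ in $\mathcal S(\R)$. Now apply (1).
\end{proof}

For $g\in\cF_\alpha$ we can write $(1-\chi)g=h_1+h_2$, where $h_1\in\mathcal S(\R)$ and $\hat h_2$ has compact support in $(-\delta,\delta)$. By Lemma \ref{lemFC},
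\begin{equation}\label{high}
 D[(1-\chi)g\chi_n]=D[(h_1+h_2)\chi(2^{-n}\cdot)]\longrightarrow D[h_1]\qquad\text{in trace norm.}
\end{equation}
So the existence of $D_g$ depends only on the low energy part $\chi g$.

\begin{proposition}\label{propD1}
The operator $D[1_{\R\setminus\{0\}}]$ is trace-class and both of its blocks have trace zero.
\end{proposition}

\begin{proof}
This operator is the strong limit of $\rmi\kappa R_D(\rmi\kappa)$ as $\kappa\downarrow0$. By \eqref{RDbound} the family is bounded in trace norm, so the limit is trace-class.

Up to sign, each block equals $\pi_K-\sum_j\pi_{K_j}$, where $\pi_A$ is the orthogonal projection onto
\[
 \mathcal N_A=\ker\der\ominus(V_A\cap\ker\der)\quad\text{or}\quad\mathcal N_A=\overline{\der W}\ominus\overline{\der V_A},
\]
respectively. On closed $L^2$-forms, $\dd$ is an isometry into the space $\dot H^{-1}$ with norm $|\cdot|_0$. In the first case $\mathcal N_A$ is the closure of $\der(-\Delta)^{-1}\dd\cJ_A$, so $\dd$ maps it onto the closure of $\dd\cJ_A$. In the second case $\dd$ maps $\mathcal N_A$ onto the space of coclosed elements supported in $A$. The cut-offs $\theta_j$ are bounded on $\dot H^{-1}$. Hence, in both cases, the sum map $\iota:\bigoplus_j\mathcal N_{K_j}\to\mathcal N_K$ is an isomorphism. On $\mathcal N_K$ we have $\pi_K-\sum_j\pi_{K_j}=1-\iota\iota^*$. This is similar to $1-\iota^*\iota$, whose diagonal blocks vanish.
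\end{proof}

\section{Low energy estimates}\label{secLow}

In this section $p\geq1$ and $\sigma>0$. Let $A$ and $L$ be disjoint compact sets, possibly empty, such that $A$ and $A'=A\cup L$ are $\sigma$-regular. Let $\theta$ be a real function that vanishes near $L$ and satisfies $1-\theta\in C_0^\infty(\R^d\setminus A)$.

We regard $\M=\M_A$ and $\M'=\M_{A'}$ as operators in the subspaces $\cH_A$ and $\cH_{A'}$ of forms that vanish on $A$ and $A'$. Operators on $\cH$ are compressed to maps $\cH_A\to\cH_{A'}$ where necessary. Let $\Pi$ be the projection onto $\ker\M$, and put $P=1-\Pi$, $F=1_{(0,8]}(|\M|)$ and $R(\lambda)=(\M-\lambda)^{-1}$. In this section a prime denotes the corresponding object for $\M'$.

Call an operator \emph{localised} if it has the form $\psi Y_1\psi+Y_2$, where $\psi\in C_0^\infty(\R^d\setminus A')$, $Y_1$ is bounded, and $Y_2$ has a smooth compactly supported kernel.

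\begin{lemma}\label{lemInter}
There are bounded operators $T_1,T_2:\cH_A\to\cH_{A'}$ such that $T_1-\theta$ and $T_2-\theta$ are localised and $\M'T_1w=T_2\M w$ for all $w\in\dom\M$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be convolution with the Newton kernel, cut off smoothly to a small ball. Then $-\Delta\mathcal E=1-\mathcal S$, where $\mathcal S$ is convolution with a test function. Let $\cK_0u(x)=\int_0^1t^{q-1}\iota_x(u(tx))\,\der t$ be the Poincar\'e operator on smooth forms of degree $q\geq1$, and put $\cK=\dd\mathcal E+\cK_0\mathcal S$. Since $\mathcal E$ and $\mathcal S$ commute with $\der$, we have $\der\cK+\cK\der=1$ in positive degrees. Define
\[
 Q=\der\theta\wedge\cK,\qquad\Theta=\theta+Q .
\]
The operator $Q$ is localised if the ball is small enough. In positive degrees,
\[
 \der\Theta u=\theta\,\der u+\der\theta\wedge(u-\der\cK u)=\Theta\,\der u .
\]
Moreover, $\Theta$ maps $C_0^\infty(\R^d\setminus A)$ into $C_0^\infty(\R^d\setminus A')$. Taking closures gives $\der_{A'}\Theta\supset\Theta\der_A$ and, on restricting to $V_{A'}\subset V_A$, also $\der_A\Theta\supset\Theta\der_{A'}$. The adjoint of the second relation is $\der_{A'}^*\Theta^*\supset\Theta^*\der_A^*$. Hence $T_1=\Theta\oplus\Theta^*$ and $T_2=\Theta^*\oplus\Theta$ have the required properties.
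\end{proof}

Put $B=T_2-T_1$. Let $\omega(x)=\min(|x|,1)^\sigma$, and let $\rho(x)=1/\omega(x)$ for $x\neq0$ and $\rho(0)=0$. Then $\rho(\M)\omega(\M)=P$.

\begin{lemma}\label{lemSmooth}
If $\psi\in C_0^\infty(\R^d\setminus A)$, then $\psi\rho(\M)F$ extends to a trace-class operator. If $Y$ is localised, then so do
\[
 F'\rho(\M')Y,\qquad Y\rho(\M)F,\qquad F'\rho(\M')Y\rho(\M),\qquad\rho(\M')Y\rho(\M)F .
\]
\end{lemma}

\begin{proof}
Fix a large closed ball $\mathbb B$. By $\sigma$-regularity and the closed graph theorem there is $k$ such that
\begin{equation}\label{closedgraph}
 \|\rho(\M)\phi\|\leq C\|\phi\|_{H^k}
\end{equation}
for all smooth $\phi$ supported in $\mathbb B$. The same holds for $\M'$.

Let $(u,v)=w=\rho(\M)Ff$. The kernel of $\M$ contains $(\der\phi_1,\dd\phi_2)$ for all test forms $\phi_1,\phi_2$ supported off $A$. Since $w\perp\ker\M$, we have $\dd u=0$ and $\der v=0$ off $A$. The same applies to $\M^{2l}w$, so $(-\Delta)^lw=\M^{2l}w$ off $A$ for every $l$. By \eqref{closedgraph} and duality, $\M^{2l}w$ is bounded in $H^{-k}$ on $\mathbb B$ by $C_l\|f\|$. Interior elliptic regularity gives $\|\psi w\|_{H^l}\leq C_l'\|f\|$ for all $l$. This proves the first statement.

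It follows that $\psi\rho(\M)$ is bounded. The same facts hold for $\M'$, and they settle the term $\psi Y_1\psi$. Expanding the kernel of $Y_2$ in a Fourier series gives $Y_2=\sum_ic_i\langle\cdot,e_i\rangle f_i$. Here $\sum|c_i|<\infty$, and the $e_i,f_i$ are smooth, supported in $\mathbb B$ and bounded in $H^k$. So \eqref{closedgraph} settles this term.
\end{proof}

\begin{proposition}\label{propKey}
Let $\mu=\min(\sigma,1)$. If $h$ is dyadic at scale $t\leq2$, then
\begin{equation}\label{key}
 h(\M')T_2-T_1h(\M)=\Pi'Bh(\M)+h(\M')B\Pi+\mathcal R_h,\qquad\|\mathcal R_h\|_1\leq C\|h\|_{(t)}\,t^{\sigma+\mu}.
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{lemInter} gives $R'(\lambda)T_2-T_1R(\lambda)=-\lambda R'(\lambda)BR(\lambda)$. By \eqref{HSj}, the left-hand side of \eqref{key} is $\Phi(B)$, where
\[
 \Phi(Y)=-\frac1\pi\int_{\mathbb C}\bar\partial\tilde h(\lambda)\,\lambda\,R'(\lambda)YR(\lambda)\,\der x\,\der y .
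\]
Write $B=\Pi'B+P'B\Pi+P'BP$. As $-\lambda R(\lambda)\Pi=\Pi$, and likewise for $\M'$, the first two summands give the first two terms in \eqref{key}. Thus $\mathcal R_h=\Phi(P'BP)$.

Let $F_t=1_{[t/4,4t]}(|\M|)$, so that $F_t\leq F$. The function $R'(\lambda)(1-F_t')Y(1-F_t)R(\lambda)$ extends holomorphically to a neighbourhood of the support of $\tilde h$. It therefore contributes nothing to $\Phi(Y)$, and
\[
 \mathcal R_h=\Phi(F_t'BP)+\Phi((P'-F_t')BF_t).
\]
Now $F_t'BP=F_t'\omega(\M')\cdot F'\rho(\M')B\rho(\M)\cdot\omega(\M)$. The middle factor is trace-class by Lemma \ref{lemSmooth} and does not depend on $t$. On the support of $\tilde h$ the spectral theorem gives
\[
 \|R'(\lambda)F_t'\omega(\M')\|\leq Ct^\sigma|y|^{-1},\qquad\|\omega(\M)R(\lambda)\|\leq Ct^\mu|y|^{-1}.
\]
For the second bound, at spectral values $|z|>4t$, use $\omega(z)/|z-\lambda|\leq2|z|^{\mu-1}\leq Ct^{\mu-1}$. With \eqref{dbar} we obtain $\|\Phi(F_t'BP)\|_1\leq C\|h\|_{(t)}t^{\sigma+\mu}$. The other term is estimated in the same way, with the roles of $\M$ and $\M'$ exchanged.
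\end{proof}

\begin{proposition}\label{propLow}
Let $g\in\cF_{-\sigma}$ and $g_n=g\chi\chi_n$. Then $(g_n(\M_{A'})-g_n(\M_A))\theta$ converges in trace norm on $\cH$.
\end{proposition}

\begin{proof}
The operator $g_n(\M_{A'})\theta-\theta g_n(\M_A)$ vanishes on $L^2(A)$ and has range in $\cH_{A'}$. By \eqref{dyadic} and \eqref{key} it equals
\[
 g_n(\M')(\theta-T_2)+(T_1-\theta)g_n(\M)+\Pi'Bg_n(\M)+g_n(\M')B\Pi+\sum_{-n<k\leq1}\mathcal R_{h_k},
\]
where $h_k=g\chi\,\varphi(2^{-k}\cdot)$. Since $\|h_k\|_{(2^k)}\leq C2^{-k\sigma}$, we have $\|\mathcal R_{h_k}\|_1\leq C2^{k\mu}$. So the sum converges in trace norm.

Next, $g_n(\M)=\rho(\M)F\cdot(g_n\omega)(\M)$, and the functions $g_n\omega$ converge boundedly and pointwise. By Lemma \ref{lemSmooth}, each of the first four terms is therefore the product of a fixed trace-class operator and a sequence that converges strongly together with its adjoint. Such products converge in trace norm. The same argument applies to
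\[
 \theta g_n(\M_A)-g_n(\M_A)\theta=g_n(\M_A)(1-\theta)-(1-\theta)g_n(\M_A).
\]
Adding the two expressions proves the claim.
\end{proof}

\section{Lipschitz obstacles}\label{secLip}

In this section $p\geq1$ and the $\Omega_j$ are as in Theorem \ref{thmLip}. We use two known results.

The first is Picard's compactness theorem \cite{Pic}. On a bounded Lipschitz domain, consider the forms $u$ that lie in the closure of $C_0^\infty$ in the graph norm of $\der$ and have $\dd u\in L^2$. With the norm $\|u\|+\|\der u\|+\|\dd u\|$, this space embeds compactly in $L^2$.

The second is the Stein--Weiss inequality \cite{StW}: the operator with kernel $|x|^{-\tau}|x-y|^{1-d}|y|^{\tau-1}$ is bounded on $L^2(\R^d)$ for $1\leq\tau<\frac d2$.

Weighted estimates like \eqref{poincare} below are familiar in exterior electro- and magnetostatics, see \cite{Pau}. We prove the version that we need. Write $\langle x\rangle=(1+|x|^2)^{1/2}$.

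\begin{proposition}\label{propReg}
Let $A$ be a union of some of the $\partial\Omega_j$, possibly empty, and let $0<\sigma<\frac d2$. Then every compactly supported element of $\cH$ lies in $\dom|\M_A|^{-\sigma}$.
\end{proposition}

\begin{proof}
Write $\M=\M_A$. We first show that for $1\leq\tau<\frac d2$,
\begin{equation}\label{poincare}
 \|\langle x\rangle^{-\tau}w\|\leq C\|\langle x\rangle^{1-\tau}\M w\|,\qquad w\in\dom\M,\quad w\perp\ker\M .
\end{equation}
For such $w=(u,v)$ we have $\dd u=0$ off $A$ and $v\in\overline{\der V_A}$. Hence $(\der+\dd)w=\M w$ off $A$. The inverse of $\der+\dd$ on $\R^d$ has kernel $O(|x-y|^{1-d})$. Apply the Stein--Weiss inequality to $w$, cut off away from $A$ and the origin. For a large ball $\mathbb B$ this gives
\begin{equation}\label{weakp}
 \|\langle x\rangle^{-\tau}w\|\leq C\|\langle x\rangle^{1-\tau}\M w\|+C\|w\|_{L^2(\mathbb B)}.
\end{equation}
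Suppose that \eqref{poincare} fails, and choose $w_n\perp\ker\M$ with $\|\langle x\rangle^{-\tau}w_n\|=1$ and $\|\langle x\rangle^{1-\tau}\M w_n\|\to0$. By Picard's theorem, applied after a cut-off on both sides of $A$, a subsequence converges in $L^2_{\mathrm{loc}}$. Its limit $w=(u,v)$ is non-zero by \eqref{weakp}. It satisfies $\langle x\rangle^{-\tau}w\in L^2$ and is orthogonal to all compactly supported elements of $\ker\M$. Since $\M$ is closed, $\M(\psi w)=[\M,\psi]w$ for every test function $\psi$ equal to one near $A$.

Outside $\mathbb B$ we have $(\der+\dd)w=0$, so $w$ is harmonic. The mean value property gives $w=O(|x|^{\tau-d/2})$, so $w$ tends to zero. Its expansion in spherical harmonics has the form $w=c|x|^{2-d}+O(|x|^{1-d})$ and may be differentiated. The equation $(\der+\dd)w=0$ forces $c=0$, because the symbol of $\der+\dd$ is invertible. Hence $w=O(|x|^{1-d})$, so $w\in L^2$, and letting $\psi\to1$ shows that $w\in\ker\M$.

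We claim that $w$ is a limit of compactly supported elements of $\ker\M$. This gives $w=0$, a contradiction. Put $\eta_r(x)=1-\chi(|x|/r)$. The form $u$ is closed on $\R^d$, so $u=\der\phi$ with $\phi=\dd(-\Delta)^{-1}u$, and $\phi/|x|\in L^2$ by Hardy's inequality. For large $r$ the forms $u-\der(\eta_r\phi)$ are compactly supported and lie in $\ker\der_A$, and they converge to $u$. The form $*v$ has degree $q=d-p-1\leq d-2$ and is closed outside $\mathbb B$. If $q=0$, it vanishes there. Otherwise it has there the primitive
\[
 \phi(x)=-\int_1^\infty t^{q-1}\iota_x\big((*v)(tx)\big)\,\der t=O(|x|^{2-d}).
\]
Subtracting $\der(\eta_r\phi)$ from $*v$ then approximates $v$ by compactly supported elements of $\ker\der_A^*$. This proves \eqref{poincare}.

Interpolating the case $\tau=1$ with the trivial estimate gives $\|\langle x\rangle^{-\vartheta}w\|\leq C\||\M|^\vartheta w\|$ for $0\leq\vartheta\leq1$ and $w\perp\ker\M$. Write $\sigma=\vartheta+k$ with $k$ a non-negative integer, and apply \eqref{poincare} with $\tau=\sigma,\sigma-1,\dots,\vartheta+1$. We obtain $\|\langle x\rangle^{-\sigma}w\|\leq C\||\M|^\sigma w\|$. Thus $\langle x\rangle^{-\sigma}|\M|^{-\sigma}$ is bounded, and the proposition follows by taking adjoints.
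\end{proof}

\begin{proposition}\label{propSharp}
Suppose that $\Omega_{\mathrm{ext}}=\R^d\setminus\bigcup_j\overline\Omega_j$ is connected. There are $p$-forms $u\in C_0^\infty(X)$ and $f\in L^2(\R^d)$, with $f$ compactly supported and $\int f\neq0$, such that
\begin{equation}\label{lead}
 \|D^E[h]u-h(\M_\emptyset)f\|\leq C\|h\|_{(t)}\,t^{\frac{d+1}2}
\end{equation}
for all even $h$ that are dyadic at a scale $t\leq2$.
\end{proposition}

\begin{proof}
Take $\sigma=\frac d2-\frac14$. Then $\mu=1$, and both $\sigma+1$ and $2\sigma$ are at least $\frac{d+1}2$. We apply Section \ref{secLow} to the pairs $\emptyset\subset A$ for $A=\emptyset,K_1,\dots,K_N,K$, using a single $\theta$ that vanishes near all the $\overline\Omega_j$. These sets have measure zero, so $T_1$, $T_2$ and $B$ do not depend on $A$. Let $\Pi_A$ be the projection onto $\ker\M_A$.

Let $u\in C_0^\infty(X)$ be a $p$-form. The adjoint of \eqref{key} for $\bar h$ gives
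\[
 h(\M_A)u=h(\M_\emptyset)(T_1^*+B^*\Pi_A)u+(1-T_2^*+\Pi_\emptyset B^*)h(\M_A)u+O(\|h\|_{(t)}t^{\sigma+1}).
\]
The operators $1-T_2^*$ and $B^*$ depend only on the restriction of their argument to a fixed ball $\mathbb B$. By Proposition \ref{propReg}, $\|1_{\mathbb B}h(\M_A)1_{\mathbb B}\|\leq C\|h\|_{(t)}t^{2\sigma}$. Summing with the weights $\fn_A$, whose sum is zero, gives \eqref{lead} with $f=B^*\sum_A\fn_A\Pi_Au$.

Let $c\neq0$ be a constant $p$-form. Then $\langle f,c\rangle=\langle u,\sum_A\fn_A\Pi_ABc\rangle$, where $Bc=(Q^*-Q)c$ has compact support. It remains to show that $\sum_A\fn_A\Pi_ABc\neq0$. Define the static fields
\[
 e_A=\Theta c+\Pi_ABc .
\]
They are closed on $\R^d$, and $e_A-c\in L^2$. If $z\in\ker\der_A$ has compact support, then
\[
 \langle e_A,z\rangle=\langle\Theta^*c,z\rangle=\langle c,\Theta z\rangle=0,
\]
because $\Theta z$ is closed with compact support and $*c$ is exact. Taking $z$ exact and supported off $A$ shows that $e_A$ is coclosed, hence harmonic and real analytic, off $A$. In particular $e_\emptyset=c$. If $\partial\Omega_j\subset A$, we may take $z=1_{\Omega_j}e_A=1_{\Omega_j}\Pi_ABc$, and we find that $e_A=0$ on $\Omega_j$.

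Suppose that $\sum_A\fn_A\Pi_ABc=0$. This means that $e_K-c=\sum_j(e_{K_j}-c)$. On $\Omega_k$ we then have $\sum_{j\neq k}(e_{K_j}-c)=0$. This sum is analytic on the connected set $\Omega_{\mathrm{ext}}\cup\overline\Omega_k$, so it vanishes on $\Omega_{\mathrm{ext}}$. As this holds for every $k$ and $N\geq2$, each $e_{K_j}$ equals $c$ on $\Omega_{\mathrm{ext}}$. By analyticity $e_{K_1}=c$ off $\overline\Omega_1$. Therefore $1_{\Omega_1}c=c-e_{K_1}$ is closed with compact support, and so it is orthogonal to $c$. This is absurd.
\end{proof}

\section{Proof of the main theorems}\label{secProofs}

\begin{proof}[Proof of Theorem \ref{thmXi}]
Invertibility and the trace-class property are Lemma \ref{lemCoer} and Proposition \ref{propT1}. The sign of $\Xi$ and the upper and lower bounds follow from Proposition \ref{propXi} together with Propositions \ref{propT2} and \ref{propT3}. Propositions \ref{propXi} and \ref{propT1} also give $\Xi(x+\rmi y)=O(y^{-2})$, locally uniformly in $x$. So the distributional boundary value exists by \cite[Theorem 3.1.11]{Hor}.
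\end{proof}

\begin{proof}[Proof of Theorem \ref{thmTrace}]
The piece of $\chi g$ at scale $2^k$ in \eqref{dyadic} has $\|\cdot\|_{(2^k)}$-norm $O(2^{k\alpha})$. By Lemma \ref{lemFC}(2), $D[\chi g\chi_n]$ converges in trace norm. Together with \eqref{high} this shows that $D_g$ exists and equals $D[\chi g+h_1]$.

Let $h\in C_0^\infty(\R)$ be supported in $(0,\infty)$. By \eqref{HSj}, Proposition \ref{propRD} and Stokes' theorem, either diagonal block of $D[h]$ has trace
\[
 \lim_{y\downarrow0}\frac1\pi\int h(x)\,\Im\Big(-\frac12\Xi'(x+\rmi y)\Big)\der x=-\frac12\int\xi\,h' .
\]
Conjugation by $1\oplus(-1)$ reverses the sign of each $\M_A$. So $D[h(-\,\cdot)]$ has the same diagonal blocks as $D[h]$. Hence
\[
 \tr D^E[g\chi_n]=\tr D^H[g\chi_n]=-\int_0^\infty\xi\,(g\chi_n)' .
\]
This proves \eqref{realtrace} whenever $D_g$ exists.

Now let $g$ be holomorphic as in the statement. Cauchy's estimates give condition (1) of the definition of $\cF_\alpha$. They also show that all derivatives of $g$ grow subexponentially in a smaller sector. For (2), multiplying the Fourier transform of $(1-\chi)g$ by $t^k$ and differentiating it $l$ times gives, up to a constant, the transform of $\partial_\lambda^k(\lambda^l(1-\chi)g)$. Insert a factor $e^{-\varepsilon|\lambda|}$, rotate the half-lines $\pm[2,\infty)$ slightly about $\pm2$ in the direction where $e^{-\rmi t\lambda}$ decays, and let $\varepsilon\downarrow0$. This shows that each of these transforms is bounded on $|t|\geq\delta/2$. So $g\in\cF_\alpha$.

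By \eqref{Xibound} and Cauchy's theorem the integral in \eqref{contourtrace} does not depend on $\beta$, so we may assume $\beta<\frac\pi4$. Put $g_\varepsilon=ge^{-\varepsilon^2\lambda^2}$. Cauchy's formula gives
\[
 D[g_\varepsilon]=\frac{\rmi}{2\pi}\int_{\Gamma_\beta}g_\varepsilon(\lambda)\big(R_D(\lambda)-R_D(-\lambda)\big)\,\der\lambda .
\]
By \eqref{RDbound} and dominated convergence, the right-hand side converges in trace norm, as $\varepsilon\downarrow0$, to the same integral with $g$ in place of $g_\varepsilon$. Writing $g=\chi g+h_1+h_2$ and using Lemma \ref{lemFC}(3), we see that the left-hand side converges strongly to $D[\chi g+h_1]=D_g$. The diagonal blocks of $R_D(\lambda)$ are odd in $\lambda$. Hence both blocks of $D_g$ have trace $-\frac{\rmi}{2\pi}\int_{\Gamma_\beta}g\,\Xi'\,\der\lambda$. Integration by parts gives \eqref{contourtrace}.

The last statement is Proposition \ref{propD1}.
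\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSing}]
By \eqref{high} it suffices to consider $g_n=g\chi\chi_n$. Partition $\R^d$ into Borel sets $U_j$ on which $K_j$ is a nearest obstacle. Then $\dist(U_j,K_k)\geq\delta/2$ for $k\neq j$. We have
\[
 D[g_n]1_{U_j}=\big(g_n(\M_K)-g_n(\M_{K_j})\big)1_{U_j}-\sum_{k\neq j}\big(g_n(\M_{K_k})-g_n(\M_\emptyset)\big)1_{U_j}.
\]
Each term converges in trace norm by Proposition \ref{propLow}, applied with a cut-off $\theta$ that equals one on $U_j$. So $D_g$ exists, and \eqref{realtrace} follows as above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLip}]
Statement (1) follows from Theorem \ref{thmSing} and Proposition \ref{propReg}, with $\max(0,-\alpha)<\sigma<\frac d2$.

For (2) take $u$ and $f$ from Proposition \ref{propSharp}. Put $b=-\Re s-\frac d2\geq0$ and $g_n=|\lambda|^s\chi\chi_n$. By \eqref{high}, \eqref{dyadic} and \eqref{lead},
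\[
 \big\|D^E[|\lambda|^s\chi_n]u-g_n(\M_\emptyset)f\big\|\leq C\sum_{k=0}^n2^{k(b-\frac12)}.
\]
On $p$-forms, $g_n(\M_\emptyset)$ is the Fourier multiplier $g_n(|\zeta|)\pi_\zeta$, where $\pi_\zeta$ is the projection onto $\ker\iota_\zeta$. The average of $\pi_\zeta$ over the unit sphere is the scalar $\frac{d-p}d>0$. Since $\hat f$ is continuous and $\hat f(0)\neq0$, for large $n$ we get
\[
 \|g_n(\M_\emptyset)f\|^2\geq c\sum_{k=0}^n2^{2kb}.
\]
This tends to infinity, and the error above is $o(\|g_n(\M_\emptyset)f\|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmEx}]
We build $K_1$ from infinitely many dumbbells with very thin wires. Physically these are circuits with very low resonant frequencies.

Let $K_2$ be a closed ball that does not contain the origin. For a compact set $A$ disjoint from $K_2$, let $U_n(A)$ be the operator $D^E[\chi(2^n\cdot)]$ of the pair $(A,K_2)$. Put $Z_A=V_A\cap\ker\der$, and write $\pi(Z)$ for the orthogonal projection onto a subspace $Z$. As $n\to\infty$, $U_n(A)$ converges strongly to
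\[
 U_\infty(A)=\pi(Z_{A\cup K_2})-\pi(Z_A)-\pi(Z_{K_2})+\pi(Z_\emptyset).
\]

\emph{Step 1: continuity.} Let $I$ be a segment or a point, disjoint from $K_2$. An element of $H^{-1}_{\mathrm{loc}}$ on an open subset of $\R^3$ that is supported in $I$ vanishes. Hence $\cJ_{A\cup I}=\cJ_A$, and so $V_{A\cup I}=V_A$. Let $A^\varepsilon$ be any compact set between $A$ and the union of $A$ with the closed $\varepsilon$-neighbourhood of $I$. Then $V_{A^\varepsilon}\subset V_A$, and each test form supported off $A\cup I$ lies in $V_{A^\varepsilon}$ for small $\varepsilon$. So the projections of $W$ onto $V_{A^\varepsilon}$ converge strongly to the projection onto $V_A$. The operator $G_{A,\rmi}$ is $G_\rmi$ followed by this projection. By \eqref{resolvent}, $\M_{A^\varepsilon}\to\M_A$ in the strong resolvent sense. The same holds with $K_2$ added. Hence $U_n(A^\varepsilon)\to U_n(A)$ strongly, for each finite $n$.

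\emph{Step 2: discontinuity at $n=\infty$.} A dumbbell is the union of two disjoint closed balls and a thin closed neighbourhood of the segment joining their centres. Let $A^0$ consist of finitely many disjoint dumbbells and two further disjoint closed balls $b,b'$. Let $I$ be the segment joining the centres of $b$ and $b'$, and assume that $b\cup b'\cup I$ misses the dumbbells and $K_2$. Let $A^\varepsilon$ be the union of $A^0$ with the closed $\varepsilon$-neighbourhood of $I$.

The spaces $Z_{A^\varepsilon}$ and $Z_{A^\varepsilon\cup K_2}$ increase as $\varepsilon\downarrow0$. Let $\mathcal N$ and $\mathcal N'$ be the orthogonal complements of their unions in $Z_{A^0}$ and $Z_{A^0\cup K_2}$, respectively. Then
\[
 U_\infty(A^0)-U_\infty(A^\varepsilon)\longrightarrow\pi(\mathcal N')-\pi(\mathcal N)\qquad\text{strongly.}
\]
We claim that this limit is not zero. On closed $L^2$-forms $\der\phi$, the difference of the mean values of $\phi$ on $b$ and $b'$ is a continuous functional. It vanishes on each $Z_{A^\varepsilon\cup K_2}$ but not on $Z_{A^0\cup K_2}$. So $\mathcal N'\neq0$. Elements of $\mathcal N'$ vanish on $K_2$. Elements of $\mathcal N$ vanish on $A^0$ and are harmonic on the connected set $\R^3\setminus(A^0\cup I)$. Hence $\mathcal N\cap\mathcal N'=0$, which proves the claim.

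\emph{Step 3: induction.} We construct finite unions $A_k$ of disjoint dumbbells, closed balls $\mathbb B_k$ centred at the origin and disjoint from $A_k\cup K_2$, and integers $n_k'>n_k\geq k$. They will satisfy $A_{k-1}\subset A_k$, $A_k\cup\mathbb B_k\subset A_{k-1}\cup\mathbb B_{k-1}$, and
\begin{equation}\label{slow}
 \|U_{n_k}(A)-U_{n_k'}(A)\|>2^{-n_k/k}\qquad\text{for all compact $A$ with }A_k\subset A\subset A_k\cup\mathbb B_k .
\end{equation}
Start with $A_0=\emptyset$ and a small ball $\mathbb B_0$. At stage $k$, choose $b\cup b'\cup I$ in the interior of $\mathbb B_{k-1}$, missing the origin, and put $A^0=A_{k-1}\cup b\cup b'$. By Step 2 there are a unit vector $u$ and $c>0$ such that $\|(U_\infty(A^0)-U_\infty(A^\varepsilon))u\|>4c$ for all small $\varepsilon$. Now make the following choices in order.
\begin{itemize}
\item Choose $n_k\geq k$ with $2^{-n_k/k}<c$ and $\|(U_{n_k}(A^0)-U_\infty(A^0))u\|<c$.
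\item By Step 1, choose $\varepsilon$ so small that $A_k=A^\varepsilon$ satisfies $\|(U_{n_k}(A_k)-U_\infty(A_k))u\|>2c$, and that the new dumbbell lies in $\mathbb B_{k-1}\setminus\{0\}$.
\item Choose $n_k'>n_k$ with $\|(U_{n_k}(A_k)-U_{n_k'}(A_k))u\|>2c$.
\item By Step 1 with $I=\{0\}$, choose $\mathbb B_k$ of radius less than $1/k$ and so small that \eqref{slow} holds.
\end{itemize}
The set $K_1=\{0\}\cup\bigcup_kA_k$ is compact and satisfies \eqref{slow} for every $k$.

\emph{Step 4: conclusion.} Let $\alpha<0$. Since $U_n-U_{n'}=\sum_{n\leq l<n'}D^E[\varphi(2^l\cdot)]$, it follows from \eqref{slow} that $2^{-l\alpha}\|D^E[\varphi(2^l\cdot)]\|$ is unbounded in $l$. Choose a set $S$ of integers $l\geq3$, with gaps of at least three, along which this quantity tends to infinity. Then $g=\sum_{l\in S}2^{-l\alpha}\varphi(2^l\cdot)$ lies in $\cF_\alpha$. For $l\in S$ we have
\[
 g\chi_{l+2}-g\chi_{l-1}=2^{-l\alpha}\varphi(2^l\cdot).
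\]
Hence $\|D^E[g\chi_n]\|$ is unbounded.
\end{proof}

\end{document}
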